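# The approximation threshold of least-squares sensor placement is k/(k−d+1)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We must choose $k$ of $n$ linear sensors so as to minimize the mean squared error of the least-squares estimate of $d$ parameters. This problem is also called A-optimal design. We determine its approximability. A deterministic polynomial-time algorithm achieves the ratio $1+\frac{d-1}{k-d+1}$ on every input, without repeating sensors. For every $\varepsilon>0$ and every polynomially bounded budget $k=k(d)\ge d$, achieving $1+(1-\varepsilon)\frac{d-1}{k-d+1}$ is NP-hard. In particular, the threshold is $d$ when $k=d$, where only constant-factor hardness was known. Under randomized reductions, the same threshold holds for sensing matrices with orthonormal columns whenever $k-d\ge d^{\Omega(1)}$.

## 1. Introduction

Let $V\in\mathbb Q^{n\times d}$ have rank $d$ and rows $v_1^\top,\dots,v_n^\top$. Sensor $i$ reports $\langle v_i,\theta\rangle$ plus independent noise of mean zero and unit variance. Put
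$$M(x)=\sum_{i=1}^n x_iv_iv_i^\top,\qquad M_S=\sum_{i\in S}v_iv_i^\top .$$
The least-squares estimate of $\theta$ from the sensors in $S$ has mean squared error $\operatorname{MSE}(S)=\operatorname{tr}M_S^{-1}$. We set this to $\infty$ if $M_S$ is singular. For $d\le k\le n$, let
$$\mathrm{OPT}_k=\min_{|S|=k}\operatorname{MSE}(S).$$

Ranieri, Chebira and Vetterli [RCV] sought an efficient algorithm whose error is guaranteed to be close to $\mathrm{OPT}_k$. Their algorithm, FrameSense, has such a guarantee under the assumption that *every* set of $k$ rows is well conditioned. We determine what can be guaranteed with no assumption.

### 1.1 Previous results

| Source | Approximation ratio | Conditions |
|---|---|---|
| Avron and Boutsidis [AB] | $\frac{n-d+1}{k-d+1}$ | none |
| Wang, Yu and Singh [WYS] | $1+\frac{d(d+1)}{2(k-d+1)}$ | none |
| Allen-Zhu, Li, Singh and Wang [ALSW] | $1+\varepsilon$ | $k=\Omega(d/\varepsilon^2)$ |
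| Nikolov, Singh and Tantipongpipat [NST] | $d$ | $k=d$ |
| [NST] | $1+\varepsilon$ | $k=\Omega(d/\varepsilon+\varepsilon^{-2}\log\frac1\varepsilon)$ |
| Lau and Zhou [LZ] | $1+\varepsilon$ | $k=\Omega(d/\varepsilon)$, $\varepsilon$ small |
| [NST]; Lau, Wang and Zhou [LWZ] | $\frac{k}{k-d+1}$ | sensors may be repeated |

Allowing repetitions is a special case, since one can supply $k$ copies of each row. Extending the method of [LWZ] to selection without repetitions is left open in that paper.

Much less was known about hardness. The natural convex relaxation has integrality gap at least $k/(k-d+1)$ [NST], but this limits only that relaxation. To our knowledge, the best inapproximability result was NP-hardness within some constant $c>1$ when $k=d$ [NST]. Bansal and Xu [BX] recently proved strong hardness under *partition* constraints. Their result does not apply to a cardinality budget.

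### 1.2 Results

A *budget function* is an integer function $k(d)\ge d$ that is bounded by a polynomial in $d$ and computable in time polynomial in $d$.

**Main Theorem.** *Fix $\varepsilon\in(0,1)$.*

*(a) A set of $k$ distinct sensors with*
$$\operatorname{MSE}(S)\le\frac{k}{k-d+1}\,\mathrm{OPT}_k=\Big(1+\frac{d-1}{k-d+1}\Big)\mathrm{OPT}_k$$
*can be found in deterministic polynomial time.*

*(b) For every budget function $k=k(d)$, achieving the ratio $1+(1-\varepsilon)\frac{d-1}{k-d+1}$ is NP-hard.*

*(c) Error at most $\mathrm{OPT}_b$ can be achieved in deterministic polynomial time with at most $b+d-1$ sensors. For every budget function $b=b(d)$, achieving it with $b+\lfloor(1-\varepsilon)(d-1)\rfloor$ sensors is NP-hard.*

Thus the threshold is $d$ for $k=d$, and it is $c/(c-1)$ for $k=\lceil cd\rceil$ with rational $c>1$. The Main Theorem follows from the next two results.

**Theorem 1 (lossless rounding).** *Let $d\le k\le n$. Let $p\in[0,1]^n$ satisfy $\sum_ip_i\le k-d+1$, and suppose $M(p)$ is nonsingular. Then there is a distribution on $k$-element sets $S$ with*
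$$\mathbb E\,[M_S^{-1}]\preceq M(p)^{-1}.$$
*For rational $p$, a $k$-element set with $\operatorname{MSE}(S)\le\operatorname{tr}M(p)^{-1}$ can be found in deterministic polynomial time.*

**Theorem 2 (hardness).** *Fix $\varepsilon\in(0,1)$ and budget functions $k$ and $b$. There is a polynomial-time map from SAT formulas to integer matrices $V$, with $d\ge2$ columns, such that:*

- *if the formula is satisfiable, then $\mathrm{OPT}_b\le 1/(b-\varepsilon(d-1))$;*
- *otherwise, every multiset $S$ of $k$ rows has $\lambda_{\min}(M_S)\le k-d+1$, and so $\mathrm{OPT}_k\ge1/(k-d+1)$.*

The hardness therefore holds with repetitions too, so the ratio of [NST, LWZ] is optimal in that setting. Since $\lambda_{\max}(M_S^{-1})\le\operatorname{tr}M_S^{-1}$, the same lower bound holds for E-optimal design, which minimizes $\lambda_{\max}(M_S^{-1})$.

The matrices in Theorem 2 have exponentially large entries. In applications such as those of [RCV], the columns of $V$ are orthonormal modes. Hardness persists in that case.

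**Theorem 3 (orthonormal columns).** *Fix $\varepsilon,\delta\in(0,1)$ and a budget function $k$. There is a randomized polynomial-time map from SAT formulas to pairs $(V,\Lambda)$, where $V$ is rational, $V^\top V=I_d$ and $\Lambda$ is a positive integer, such that with probability at least $3/4$:*

- *if the formula is satisfiable, then $\mathrm{OPT}_k\le\Lambda^2/(k-\varepsilon(d-1))$;*
- *otherwise, $\mathrm{OPT}_k\ge\Lambda^2/(k-d+1+d^\delta)$.*

The ratio of these two bounds is
$$1+\frac{(1-\varepsilon)(d-1)-d^\delta}{k-d+1+d^\delta}.$$
Assume $\mathrm{NP}\not\subseteq\mathrm{BPP}$ and fix $\gamma\in(0,1)$. Taking $\delta<\gamma$ gives two consequences for matrices with orthonormal columns. If $k-d\ge d^\gamma$, no polynomial-time algorithm achieves the ratio in (b). If $k=d$, none achieves the ratio $d^{1-\gamma}$.

### 1.3 Ideas and notation

The algorithm uses proportional volume sampling, introduced in [NST]. The new ingredient is the base measure. It is a version of Sampford's survey-sampling design [Sa], taken at a sample size that exceeds the total weight by at least $d-1$. It satisfies an exact identity for nested sets, which we combine with a coupling theorem of Lyons.

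The hardness proof starts from the mechanism behind the integrality gap of [NST]: up to $d-1$ sensors may be used up on nuisance parameters. We build instances in which nearly all of these sensors can be saved if a linear system has a very sparse solution. If the system has no solution with fewer than $d-1$ nonzeros, none can be saved.

We write $\|\cdot\|$ for the Euclidean norm, $p(C)=\sum_{i\in C}p_i$ and $p^C=\prod_{i\in C}p_i$.

## 2. The algorithm

Throughout this section $r=k-d+1$, so the hypothesis of Theorem 1 reads $p([n])\le r$.

If $|\operatorname{supp}p|\le k$, then any $k$-set $S\supseteq\operatorname{supp}p$ has $M_S\succeq M(p)$, and Theorem 1 is immediate. We assume from now on that $|\operatorname{supp}p|>k$.

### 2.1 The distribution

Let $R\subseteq[n]$ contain each $i$ independently with probability $p_i$. For $|S|=k$, define
$$\mu(S)=\Pr[R=S]\cdot p([n]\setminus S),\qquad Z=\sum_{|S|=k}\mu(S)\det M_S .$$
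We sample $S$ with probability $\mu(S)\det M_S/Z$.

We first check that $Z>0$. Since $|\operatorname{supp}p|>r\ge p([n])$, at most $r-1$ coordinates of $p$ equal $1$. Take $d$ independent rows indexed in $\operatorname{supp}p$ and add all $i$ with $p_i=1$. This gives at most $k$ indices. Extend them within $\operatorname{supp}p$ to a $k$-set $S$. Then $\mu(S)\det M_S>0$.

For $C\subseteq[n]$, put
$$\omega(C)=\mathbb E\big[\,p([n]\setminus(R\cup C))\,\mathbf 1\{|R\cup C|=k\}\big].$$
By independence,
$$\sum_{S\supseteq C,\ |S|=k}\mu(S)=p^C\,\omega(C).\tag{1}$$

**Lemma 4.** *If $|T|=d-1$ and $i\notin T$, then $\omega(T\cup\{i\})\ge\omega(T)$.*

*Proof.* Let $U=[n]\setminus(T\cup\{i\})$ and $Y=R\cap U$. Put
$$a_j=\mathbb E\big[p(U\setminus Y)\mathbf 1\{|Y|=j\}\big],\qquad \beta=\Pr[|Y|=r].$$
Then $\omega(T\cup\{i\})=a_{r-1}$. Splitting according to whether $i\in R$ gives
$$\omega(T)=p_ia_{r-1}+(1-p_i)(a_r+p_i\beta).$$
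For each $l\in U$ we have
$$p_l\Pr[l\notin Y,\ |Y|=r-1]=(1-p_l)\Pr[l\in Y,\ |Y|=r],$$
because both sides equal $p_l(1-p_l)\Pr[|Y\setminus\{l\}|=r-1]$. Summing over $l\in U$ gives
$$a_{r-1}=\mathbb E\big[(r-p(Y))\mathbf 1\{|Y|=r\}\big]=a_r+(r-p(U))\beta .$$
Therefore
$$\omega(T\cup\{i\})-\omega(T)=(1-p_i)\big(r-p(U)-p_i\big)\beta\ge0.\qquad\square$$

### 2.2 The matrix inequality

Let $X\in\mathbb R^{n\times j}$ have independent columns spanning $H$, and let $X_C$ denote its rows indexed by $C$. The formula $\mathbf P^H(C)=\det(X_C)^2/\det(X^\top X)$ defines a probability measure on $j$-subsets of $[n]$ that depends only on $H$. We use the following result.

**Coupling theorem** (Lyons [Ly, Theorem 6.2], with Strassen's theorem [St]). *If $H'\subseteq H$, then there is a coupling of $T\sim\mathbf P^{H'}$ and $B\sim\mathbf P^H$ in which $T\subseteq B$ always.*

Fix a unit vector $c\in\mathbb R^d$. Let the columns of $Q\in\mathbb R^{d\times(d-1)}$ be an orthonormal basis of $c^\perp$. The adjugate of any $d\times d$ matrix $M$ satisfies $c^\top\operatorname{adj}(M)c=\det(Q^\top MQ)$, where an empty determinant is $1$. By Cauchy–Binet,
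$$\det M(x)=\sum_{|B|=d}x^B\det(V_B)^2,\qquad c^\top\operatorname{adj}(M(x))c=\sum_{|T|=d-1}x^T\det(V_TQ)^2.\tag{2}$$

Let $H$ and $H'$ be the column spaces of $\operatorname{diag}(\sqrt p)V$ and $\operatorname{diag}(\sqrt p)VQ$. Then $H'\subseteq H$, and their dimensions are $d-1$ and $d$. Equations (1) and (2) give
$$Z=\det M(p)\cdot\mathbb E_{B\sim\mathbf P^H}\,\omega(B)$$
and
$$\sum_{|S|=k}\mu(S)\,c^\top\operatorname{adj}(M_S)c=c^\top\operatorname{adj}(M(p))c\cdot\mathbb E_{T\sim\mathbf P^{H'}}\,\omega(T).$$
The coupling theorem and Lemma 4 show that $\mathbb E\,\omega(T)\le\mathbb E\,\omega(B)$. Since $c$ was arbitrary,
$$\frac1Z\sum_{|S|=k}\mu(S)\operatorname{adj}(M_S)\preceq M(p)^{-1}.\tag{3}$$
Every term on the left is positive semidefinite, and the terms with $M_S$ nonsingular sum to $\mathbb E[M_S^{-1}]$. This proves the first assertion of Theorem 1.

### 2.3 Derandomization

For disjoint $I,O\subseteq[n]$, define
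$$\mathcal D(I,O)=\sum_S\mu(S)\det M_S,\qquad \mathcal N(I,O)=\sum_S\mu(S)\operatorname{tr}\operatorname{adj}(M_S),$$
where the sums run over the $k$-sets that contain $I$ and avoid $O$. By (3), the conditions
$$\mathcal D>0,\qquad \mathcal N\le\mathcal D\cdot\operatorname{tr}M(p)^{-1}$$
hold for $I=O=\varnothing$.

Placing a new index in $I$ or in $O$ splits each sum into two nonnegative parts. At least one of the two choices therefore preserves both conditions. After $n$ steps, $I$ is a $k$-set with $\operatorname{MSE}(I)\le\operatorname{tr}M(p)^{-1}$.

It remains to compute the sums. Let $F(x)$ be either $\det M(x)$ or $\operatorname{tr}\operatorname{adj}M(x)$. By (2), $F$ is multi-affine. Hence for $\alpha_i,\beta_i\ge0$,
$$\sum_{S\subseteq[n]}F(\mathbf 1_S)\prod_{i\in S}\alpha_i\prod_{i\notin S}\beta_i
=\prod_i(\alpha_i+\beta_i)\cdot F\Big(\Big(\frac{\alpha_i}{\alpha_i+\beta_i}\Big)_i\Big),\tag{4}$$
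where the right side is read as $0$ if some $\alpha_i+\beta_i=0$. Take
$$\alpha_i=t\,p_i\,\mathbf 1\{i\notin O\},\qquad\beta_i=(1-p_i)(1+up_i)\,\mathbf 1\{i\notin I\}.$$
The left side of (4) is then a polynomial of degree at most $n$ in each of $t$ and $u$. Its coefficient of $t^ku$ is the required sum. We evaluate the right side on $\{1,\dots,n+1\}^2$ and interpolate, in exact rational arithmetic. This completes the proof of Theorem 1. $\square$

### 2.4 The algorithmic parts of the Main Theorem

Let $\max(d,r)\le b\le n$. We show how to find a $k$-set with
$$\operatorname{MSE}(S)\le\Phi:=\frac br\,\mathrm{OPT}_b.\tag{5}$$
Part (a) is the case $b=k$. The algorithm in (c) is the case $k=b+d-1$; if this exceeds $n$, we take all the sensors.

Let $\mathcal P=\{x\in[0,1]^n:\sum_i x_i\le r\}$ and $\varphi(x)=\operatorname{tr}M(x)^{-1}$. If $S^*$ attains $\mathrm{OPT}_b$, then $(r/b)\mathbf 1_{S^*}$ lies in $\mathcal P$ and has value $\Phi$.

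For rational $\gamma\in(0,\frac12)$, the function $x\mapsto\varphi((1-\gamma)x+\gamma\mathbf 1/n)$ is convex on $\mathcal P$ and is at most $\varphi(x)/(1-\gamma)$. Its value and gradient can be computed exactly. They are bounded on $\mathcal P$ by $2^{\mathrm{poly}}$, with the exponent polynomial in the input size and $\log(1/\gamma)$. The ellipsoid method [GLS] therefore finds, in time polynomial in these quantities, a rational $p\in\mathcal P$ with
$$\varphi(p)\le\Phi/(1-\gamma)+\gamma.$$
Theorem 1 then gives a $k$-set $S$ with $\operatorname{MSE}(S)\le\varphi(p)$.

The number $\Phi$ and all finite values of $\operatorname{MSE}$ are rationals with numerator and denominator at most $2^\ell$, where $\ell$ is a fixed polynomial in the input size. Choose $\gamma=2^{-3\ell-2}$. Then $\operatorname{MSE}(S)-\Phi<2^{-2\ell}$, which forces (5). $\square$

## 3. From sparse solutions to sensor placement

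Both hardness proofs use the following construction. Its input consists of:

- a matrix $A$ with columns $a_j\in\mathbb Z^m$, and a vector $f\in\mathbb Z^m$;
- budgets $k,b\ge d:=m+1$;
- an integer $\Gamma\ge\max(2,k,b,\|f\|)$.

Write $A_J$ for the submatrix of $A$ with columns in $J$. Let $e_1,\dots,e_m$ be the standard basis of $\mathbb R^m$, and put $e_0=0$. The matrix $V$ has two kinds of rows in $\mathbb R\times\mathbb R^m$:

- one *calibration row* $(0,\ \Gamma^{16}a_j)$ for each column of $A$;
- $\max(k,b)$ copies of the *signal row* $(1,\ \Gamma^9f+\Gamma^6(e_\alpha-e_\beta))$ for each $\alpha,\beta\in\{0,\dots,m\}$.

The signal rows already have rank $d$.

Informally, only the first parameter matters for the error. The signal rows measure it with an unknown offset in the direction $f$, and the calibration rows can remove that offset. The perturbations $e_\alpha-e_\beta$ let the signal rows supply the missing rank at no cost.

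**Lemma 5.** *Let $K,s\in\{1,\dots,m\}$.*

*(Y) Suppose there is a set $J$ with $|J|\le K$, $f\in\operatorname{span}A_J$, and $\|A_Jx\|\ge\|x\|/\Gamma$ for all $x$. Then $\mathrm{OPT}_b\le1/(b-K-\frac12)$.*

*(N) Suppose $\operatorname{dist}(f,\operatorname{span}A_J)\ge1/\Gamma$ whenever $|J|<s$. Then every multiset $S$ of $k$ rows has $\lambda_{\min}(M_S)\le k-s$. This remains true if arbitrary rows of norm at most $1/(2\Gamma)$ are appended to $V$.*

*Proof of (N).* It suffices to find $\theta$ with $\|\theta\|\ge1$ and $\theta^\top M_S\theta\le k-s$. If $S$ contains at least $s$ calibration rows, take $\theta=(1,0)$.

Otherwise, let $J$ index the calibration rows in $S$. By hypothesis there is a vector $y$ orthogonal to $\operatorname{span}A_J$ with $\langle f,y\rangle=1$ and $\|y\|\le\Gamma$. Take $\theta=(1,-\Gamma^{-9}y)$, so that $1\le\|\theta\|\le2$.

The calibration rows in $S$ are orthogonal to $\theta$. The inner product of $\theta$ with a signal row has absolute value at most $2\Gamma^{-2}\le1/\Gamma$. With an appended row it is also at most $1/\Gamma$. Hence $\theta^\top M_S\theta\le k/\Gamma^2\le1\le k-s$.

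*Proof of (Y).* Choose a set $I'\subseteq[m]$ of $|J|$ rows of $A_J$ that maximizes the absolute determinant, and put $I=[m]\setminus I'$. Multiply $A_J$ on the right by the inverse of this square submatrix. By Cramer's rule, all entries of the product lie in $[-1,1]$. Its columns therefore give, for each $i\in I'$, a vector
$$c_i=e_i+\sum_{l\in I}C_{li}e_l\in\operatorname{span}A_J,\qquad|C_{li}|\le1.\tag{6}$$

Fix a directed cycle through $\{0\}\cup I$, taken to be a loop if $I=\varnothing$. Let $S$ consist of:

- the $|J|$ calibration rows indexed by $J$;
- one signal row for each of the $d-|J|$ arcs $(\alpha,\beta)$ of the cycle;
- $b-d$ further signal rows with $\alpha=\beta$.

Then $|S|=b$. The perturbations cancel around the cycle, so the $b-|J|$ signal rows in $S$ have average $(1,\Gamma^9f)$.

Define $\|w\|_*=\min\{\|z\|:V_S^\top z=w\}$. This satisfies the triangle inequality. Once it is shown to be finite on a basis, $M_S$ is nonsingular and $\|w\|_*^2=w^\top M_S^{-1}w$. We bound it on the standard basis.

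The calibration rows give
$$\|(0,w)\|_*\le\Gamma^{-15}\|w\|\qquad\text{for }w\in\operatorname{span}A_J.\tag{7}$$
Averaging the signal rows and applying (7) to $\Gamma^9f$, we get
$$\|(1,0)\|_*\le(b-K)^{-1/2}+\Gamma^{-5}.$$

Subtracting the average from a single signal row uses a coefficient vector of norm at most $1$. So $\|(0,e_\alpha-e_\beta)\|_*\le\Gamma^{-6}$ for every arc of the cycle. Summing along the cycle gives $\|(0,e_l)\|_*\le m\Gamma^{-6}$ for $l\in I$. Together with (6), (7) and $m\le\Gamma$, this yields
$$\|(0,e_i)\|_*\le\Gamma^{-15}\sqrt m+m^2\Gamma^{-6}\le2\Gamma^{-4}\qquad\text{for every }i\in[m].$$
Consequently
$$\operatorname{MSE}(S)\le\frac1{b-K}+3\Gamma^{-5}+4m\Gamma^{-8}\le\frac1{b-K}+\frac1{2\Gamma^2}\le\frac1{b-K-\frac12},$$
where the last two steps use $\Gamma\ge2$ and $\Gamma\ge b$. $\square$

## 4. Proof of Theorem 2

### 4.1 A sparsity gap

A *Label Cover* instance consists of a bipartite multigraph $(U,W,E)$ without isolated vertices, an alphabet $\Sigma$, and a partial map $\pi_e:\Sigma\to\Sigma$ for each edge. A labeling of the vertices satisfies $e=(u,w)$ if $\pi_e$ maps the label of $u$ to the label of $w$. The *value* of the instance is the largest fraction of edges that a labeling satisfies.

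**Label Cover theorem** (Dinur and Steurer [DS], building on Moshkovitz and Raz [MR]). *For instances of size $N$, with $|E|,|\Sigma|\le N$, it is NP-hard to distinguish value $1$ from value at most $(\ln N)^{-2}$.*

Corollary 1.4 in the arXiv version of [DS] gives soundness $(\log N)^{-c}$ for every constant $c$. Edge weights can be removed by replacing an edge of normalized weight $w_e$ with $\lfloor2|E|w_e\rfloor$ copies, which at most doubles the value. We may assume that $N$ exceeds any fixed constant.

The next lemma is a quantitative form of the known hardness of finding sparse solutions to linear systems [ABSS, AK]. We include the proof because we need its robust form.

**Lemma 6.** *Put $K_0=3|E|$ and $\tau=1/(6N^2)$. In polynomial time one can construct $A_0\in\{0,\pm1\}^{q\times h}$ and $f_0\in\{0,1\}^q$, with $q,h\le3N^2$, such that:*

*(i) If the value is $1$, then $A_0x=f_0$ has a solution $x^*$ whose support $J_0$ has size at most $K_0$. Moreover, $\|z\|_\infty\le3\|A_0z\|_\infty$ for every $z$ supported on $J_0$.*

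*(ii) If the value is at most $(\ln N)^{-2}$, then every real $x$ with $\|A_0x-f_0\|_\infty\le\tau$ has at least $\frac13K_0\ln^2N$ coordinates that are at least $3\tau$.*

*Proof.* Use a variable $x_{a,\sigma}$ for each $a\in U\cup W\cup E$ and $\sigma\in\Sigma$. For all $w\in W$, all edges $e=(u,w)$ and all $\rho\in\Sigma$, impose
$$\sum_\sigma x_{w,\sigma}=1,\qquad\sum_{\sigma\in\pi_e^{-1}(\rho)}x_{u,\sigma}-x_{w,\rho}=0,\qquad x_{e,\rho}-x_{u,\rho}=0 .$$

(i) Take a labeling that satisfies every edge, and give each edge $(u,w)$ the label of $u$. Let $x^*$ be the indicator vector of these labels. It solves the system and has $|U|+|W|+|E|\le K_0$ nonzeros.

A vector $z$ supported on $J_0$ has one entry $z_a$ for each vertex or edge $a$. For $e=(u,w)$, the numbers $z_w$, $z_u-z_w$ and $z_e-z_u$ are all entries of $A_0z$. This gives the inequality.

(ii) For each $w$, choose a label $\rho(w)$ with $x_{w,\rho(w)}\ge(1-\tau)/N$. For each edge $e=(u,w)$, some $\sigma\in\pi_e^{-1}(\rho(w))$ then has
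$$x_{u,\sigma}\ge\frac1N\Big(\frac{1-\tau}N-\tau\Big)\ge4\tau.$$
Label each $u$ uniformly at random from $\mathcal L_u=\{\sigma:x_{u,\sigma}\ge4\tau\}$. The expected fraction of satisfied edges is at least
$$\mathbb E_{(u,w)\in E}\frac1{|\mathcal L_u|}\ge\frac1{\mathbb E_{(u,w)\in E}|\mathcal L_u|}.$$
So $\sum_{(u,w)\in E}|\mathcal L_u|\ge|E|\ln^2N$. Finally, $x_{e,\sigma}\ge3\tau$ whenever $e=(u,w)$ and $\sigma\in\mathcal L_u$. $\square$

### 4.2 Compressing the system

To reach the sharp constant, we need Lemma 5 with $s=m$. We therefore reduce the number of equations until it is no larger than the sparsity lower bound. The tool is an integer version of the rank-preserving matrices of Gabizon and Raz [GR].

**Lemma 7.** *Let $\zeta=m!\,q^m+1$, and define $P\in\mathbb Z^{m\times q}$ by $P_{it}=\zeta^{it}$. If $C\in\{0,\pm1\}^{q\times l}$ has independent columns and $l\le m$, then $PC$ has independent columns.*

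*Proof.* Consider the polynomial
$$D(z)=\det\Big(\sum_{t=1}^q z^{it}C_{tj}\Big)_{1\le i,j\le l}.$$
Invertible column operations on $C$ multiply $D$ by a nonzero constant. Use them to arrange that the last nonzero entries of the columns occur at positions $t_1<\dots<t_l$. Entry $(i,j)$ then has degree $it_j$. By the rearrangement inequality, the identity permutation gives the unique term of highest degree in the determinant. Hence $D\ne0$.

The original $D$ has integer coefficients whose absolute values sum to at most $l!\,q^l<\zeta$. So its leading term dominates at $\zeta$, and $D(\zeta)\ne0$. This number is an $l\times l$ minor of $PC$. $\square$

### 4.3 The reduction

We may assume that $\varepsilon$ is rational. Set $m=\lceil2K_0/\varepsilon\rceil$ and $d=m+1$. Then $K_0+\frac12\le\varepsilon m$, and $m\le\frac13K_0\ln^2N$ for large $N$.

Let $A=PA_0$ and $f=Pf_0$. Their entries are integers of absolute value at most $\Delta=q\zeta^{mq}$. Apply the construction of Section 3 with
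$$\Gamma=\max\{(m\Delta)^m,\ k(d),\ b(d)\}.$$
The matrix $V$ has polynomially many rows, and its entries have polynomially many bits.

Any matrix formed from linearly independent columns of $[A\ f]$ has smallest singular value at least $1/\Gamma$. Indeed, its Gram determinant is a positive integer, and it has at most $m$ singular values, each at most $m\Delta$.

*Suppose the value is $1$.* By Lemma 6(i), the columns of $A_0$ in $J_0$ are independent and their span contains $f_0$. By Lemma 7, the columns of $A_{J_0}$ are independent, and their span contains $f$. Lemma 5(Y) with $K=K_0$ gives $\mathrm{OPT}_b\le1/(b-\varepsilon(d-1))$.

*Suppose the value is at most $(\ln N)^{-2}$.* Let $|J|<m$. By Lemma 6(ii), $f_0\notin\operatorname{span}(A_0)_J$. Choose $J'\subseteq J$ indexing a basis of that span. By Lemma 7, $[A_{J'}\ f]$ has independent columns. Since $\operatorname{span}A_{J'}=\operatorname{span}A_J$, the singular value bound gives $\operatorname{dist}(f,\operatorname{span}A_J)\ge1/\Gamma$. Lemma 5(N) with $s=m=d-1$ now completes the proof of Theorem 2. $\square$

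**The hardness parts of the Main Theorem.** Apply Theorem 2 with $\varepsilon/2$ in place of $\varepsilon$.

For (b), take $b=k$. The ratio in (b) equals $(k-\varepsilon(d-1))/(k-d+1)$. On a satisfiable formula, an algorithm with this ratio returns a $k$-set with error strictly below $1/(k-d+1)$.

For (c), take $k=b+\lfloor(1-\varepsilon)(d-1)\rfloor$, so that $k-d+1\le b-\varepsilon(d-1)$. On a satisfiable formula, a $k$-set with error at most $\mathrm{OPT}_b$ again has error strictly below $1/(k-d+1)$.

On an unsatisfiable formula no such set exists, so either algorithm would decide SAT. $\square$

## 5. Proof of Theorem 3

We now need $\Gamma$ to be polynomially bounded, so we cannot use Lemma 7. Instead we append many random equations, each with its own slack variable. A sparse solution needs few slacks, while a dense approximate solution needs almost all of them.

### 5.1 The system

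Start from the system of Lemma 6. Let $c=\lceil4/\delta\rceil$, and choose powers of two $L$ and $\eta$ with
$$N^c\le L<2N^c,\qquad\frac{\varepsilon}{16K_0}\le\eta\le\frac{\varepsilon}{8K_0}.$$
Let $G\in\mathbb Z^{L\times h}$ have independent entries. Each is $0$ with probability $1-\eta$, and is otherwise uniform in $\{1,\dots,L\}$. Put
$$A=\begin{pmatrix}A_0&0\\G&-I_L\end{pmatrix},\qquad f=\begin{pmatrix}f_0\\0\end{pmatrix},\qquad m=q+L,\qquad d=m+1.$$
Apply the construction of Section 3 with $b=k=k(d)$ and $\Gamma=\max(L^4,k)$. Both the size of $V$ and the magnitudes of its entries are polynomial in $N$.

### 5.2 The satisfiable case

Let $J_1$ be the set of rows of $G$ that have a nonzero entry in a column of $J_0$. Then $\mathbb E|J_1|\le\eta K_0L\le\varepsilon L/8$. By Markov's inequality, $|J_1|\le\varepsilon L/2$ with probability at least $3/4$. Assume this holds.

Let $J$ consist of $J_0$ and the slack columns indexed by $J_1$. The vector $(x^*,Gx^*)$ is supported on $J$, and $A$ maps it to $f$. For large $N$ we have $|J|+\frac12\le\varepsilon m$.

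Suppose $(z,w)$ is supported on $J$ and $\|A(z,w)\|\le1$. Lemma 6(i) gives $\|z\|_\infty\le3$, and then $\|w\|_\infty\le1+3hL$. For large $N$ this gives $\|(z,w)\|\le L^4\le\Gamma$. So Lemma 5(Y) applies with $K=|J|$, and
$$\mathrm{OPT}_k\le\frac1{k-\varepsilon(d-1)}.$$

### 5.3 The unsatisfiable case

Let $\mathcal C=\{x\in\mathbb R^h:\|A_0x-f_0\|_\infty\le\tau\}$. Call row $i$ of $G$ *small at $x$* if $|(Gx)_i|\le\tau$.

**Claim.** *With probability $1-o(1)$, every $x\in\mathcal C$ has fewer than $h+N^3$ small rows.*

*Proof.* First fix $x\in\mathcal C$ and one row of $G$. Call a coordinate $j$ *large* if $x_j\ge3\tau$. By Lemma 6(ii), the row vanishes on all large coordinates with probability at most
$$\exp\big(-\tfrac13\eta K_0\ln^2N\big)\le\exp\big(-\tfrac{\varepsilon}{48}\ln^2N\big)\le1/L$$
for large $N$. Otherwise, condition on the zero pattern of the row, pick one nonzero entry at a large coordinate, and condition on all other entries. The $L$ possible values of the chosen entry give inner products spaced at least $3\tau$ apart. At most one of them lies in $[-\tau,\tau]$. Thus the row is small at $x$ with probability at most $2/L$.

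We pass to all $x$ by a standard Helly-type argument. For $I\subseteq[L]$, let $\mathcal C_I$ be the closed convex set of points of $\mathcal C$ at which all rows in $I$ are small. When $\mathcal C_I$ is nonempty, let $x_I$ be its unique point of least norm.

Each such $x_I$ equals $x_{I_0}$ for some $I_0\subseteq I$ with $|I_0|\le h$. To see this, consider the convex set $\mathcal C\cap\{\|x\|<\|x_I\|\}$ together with the slabs $\{|(Gx)_i|\le\tau\}$ for $i\in I$. These sets have empty intersection. By Helly's theorem, some subfamily of at most $h+1$ of them has empty intersection. The subfamily includes the first set, because all the slabs contain $x_I$. Its slabs define $I_0$.

For a fixed $I_0$, the point $x_{I_0}$ depends only on the rows in $I_0$. The probability that it exists and that at least $N^3$ other rows are small at it is therefore at most
$$\binom L{N^3}\Big(\frac2L\Big)^{N^3}\le\frac{2^{N^3}}{(N^3)!}.$$
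There are at most $(L+1)^h=\exp(O(N^2\log N))$ choices of $I_0$. So with probability $1-o(1)$, every point $x_I$ has fewer than $h+N^3$ small rows.

Finally, given any $x\in\mathcal C$, let $I$ be its set of small rows. All of them are small at $x_I$, so $|I|<h+N^3$. $\square$

Assume the conclusion of the Claim, and put $s=L-h-N^3$. Suppose $\|A(x,w)-f\|\le\tau$. Then $x\in\mathcal C$, and $w_i=0$ only if row $i$ is small at $x$. So $w$ has more than $s$ nonzero entries.

It follows that $\operatorname{dist}(f,\operatorname{span}A_J)\ge\tau\ge1/\Gamma$ whenever $|J|<s$. Also $m-s=q+h+N^3\le N^4\le d^\delta$. Lemma 5(N) gives
$$\mathrm{OPT}_k\ge\frac1{k-s}\ge\frac1{k-d+1+d^\delta}.$$

### 5.4 Making the columns orthonormal

The Gram matrix $X=V^\top V$ has polynomially bounded integer entries. Let $\Lambda$ be the least positive integer with $\Lambda^2\ge\max_i\sum_j|X_{ij}|$. Let $u_1,\dots,u_d$ be the standard basis of $\mathbb R^d$, and put $u_{ij}=u_i-\operatorname{sgn}(X_{ij})u_j$. Then
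$$\Lambda^2I-X=\sum_{i<j}|X_{ij}|\,u_{ij}u_{ij}^\top+\sum_i\Big(\Lambda^2-\sum_j|X_{ij}|\Big)u_iu_i^\top .$$
Each term has the form $a\,uu^\top$, where $a$ is a polynomially bounded nonnegative integer and $\|u\|\le\sqrt2$. For each term, append $a(4\Gamma)^2$ copies of the row $u^\top/(4\Gamma)$.

This adds polynomially many rows, each of norm at most $1/(2\Gamma)$, and makes the Gram matrix equal to $\Lambda^2I$. The upper bound of Section 5.2 survives because we have only added rows. The lower bound of Section 5.3 survives by the last sentence of Lemma 5(N). Dividing the matrix by $\Lambda$ makes its columns orthonormal and multiplies every error by $\Lambda^2$. This proves Theorem 3. $\square$

## 6. What remains open

For general matrices, the Main Theorem determines the asymptotic threshold for every budget function. For orthonormal columns and $k=d$, it lies between $d^{1-o(1)}$ and $d$, and we do not know its exact value. We also do not know whether Theorem 3 has a deterministic reduction. For E-optimal design, Theorem 2 supplies only a lower bound.
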